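\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{{\rm SL}(2,\mathbb C)}
\newcommand{\PSL}{{\rm PSL}(2,\mathbb C)}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of simple length rigidity for Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bridgeman and Canary that the lengths of simple
closed curves determine a Kleinian surface group up to an isometry of $\mathbb H^3$.
The proof uses two coefficients of a power series and the linear algebra of
$2\times2$ matrices, and it treats all genera at once.
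\end{abstract}
\maketitle

\section{Introduction}

We give a short proof that two discrete, faithful representations of a closed surface group into
$\PSL$ are conjugate by an isometry of $\mathbb H^3$ whenever they assign the same length
to each non-separating simple closed curve. This theorem is due to Bridgeman and Canary \cite{BC}.
Apart from elementary surface topology, we rely on two classical results: torsion-free Kleinian groups
lift to $\SL$, and an irreducible pair in $\SL$ is determined by three traces.

\subsection{The rigidity theorem}
Throughout, $S$ is a closed, connected, orientable surface of genus $g\ge2$.
We call $\rho:\pi_1(S)\to\PSL$ a {\em Kleinian surface group} if it is discrete and faithful.
We write $\ell_\rho(\gamma)$ for the translation length of $\rho(\gamma)$, and $\bar\rho$ for the
representation obtained by taking complex conjugates of all matrix entries.

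\begin{theorem}\label{main}
{\rm (Bridgeman--Canary)}
Let $\rho_1,\rho_2:\pi_1(S)\to\PSL$ be Kleinian surface groups. Suppose that
$\ell_{\rho_1}(\gamma)=\ell_{\rho_2}(\gamma)$ for every $\gamma$ represented by a
non-separating simple closed curve. Then $\rho_1$ is conjugate in $\PSL$ to $\rho_2$ or to $\bar\rho_2$.
\end{theorem}

This contains \cite[Thm.~1.1]{BC}, which assumes equality on all simple curves. Bridgeman and Canary
also observe that the non-separating curves suffice.

\medskip\noindent
{\bf Historical remarks:}
Kim \cite{kim} proved that the lengths of all closed curves determine a Zariski dense representation
in rank one. For representations into $\SL$, the traces of simple curves determine
the character, see Luo \cite{luo} and Goldman--Xia \cite{GX}. Signs are a real obstacle in the
projective setting: March\'e and Wolff \cite[Sec.~3]{MW} found representations in genus two whose
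length spectra agree on simple curves but not on all curves.
Analogues of Theorem \ref{main} for Hitchin representations in genus at least three were obtained by
Bridgeman, Canary and Labourie \cite{BCL} and, for Hilbert length, by Wang \cite{wang}.
The only earlier proof of Theorem \ref{main} known to us is the original one.

\subsection{Comparison with the original proof}
We keep the two-step plan of \cite{BC}. One first recovers squared traces on the set $W(\alpha)$ of
non-separating simple curves meeting a well-chosen curve $\alpha$ at most once, and then recovers the
representation from these. We also take from \cite{BC} the study of the curves $\alpha^n\beta$,
the recurrence argument for their lengths, the division into a real and a non-real case, and the
normalization of lifts on standard generators. No result of \cite{BC} is assumed.

In the first step, we expand the length of $\alpha^n\beta$ one order further than in \cite{BC}.
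The extra coefficient yields the squared trace of $\beta$ directly. This removes the case analysis of
the three possible relations between complex lengths in \cite[Lemmas 2.3--2.6]{BC}.

The main change is in the second step. The original argument \cite[Lemmas 3.2--3.6]{BC} twists
about a separating curve, distinguishes hyperbolic from parabolic commutators, rules out
half-turns, and handles genus two separately. We replace it with the observation that the images of
suitable simple loops in a handle span a hyperplane of $2\times2$ matrices, whose annihilator
is read off from the commutator. One trace and one determinant then carry the equality of the
representations from each handle to the next. Our test curves are products of simple loops in two
handles, like those used in \cite{GX}. Sullivan's finiteness theorem for cusps,
which is used in \cite{BC}, is not needed.

\medskip\noindent
{\bf Outline of paper:} Section \ref{traces} passes from lengths to squared traces, and
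Section \ref{rigidity} passes from squared traces to the representation.

\section{The squared trace spectrum}\label{traces}

In this section, we recover the squared traces of a large family of curves from lengths.
Let $T_i(\gamma)=\Tr^2\rho_i(\gamma)$. For a non-separating simple curve $\alpha$, let
$W(\alpha)\subset\pi_1(S)$ consist of the elements freely homotopic to a non-separating simple curve
which meets $\alpha$ at most once. This set is invariant under conjugation and inversion.

\begin{prop}\label{onW}
Let $\rho_1$ and $\rho_2$ be as in Theorem \ref{main}. After possibly replacing $\rho_2$ with
$\bar\rho_2$, there is a non-separating simple curve $\alpha$ such that $T_1=T_2$ on $W(\alpha)$.
\end{prop}

We will deduce this from two lemmas. The first expresses the eigenvalues of $\alpha^n\beta$
by a power series, and the second allows us to compare two such series term by term.

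\subsection{Conventions}
We use the following two results.
\begin{itemize}
\item[(A)] (Culler \cite{culler}, Kra \cite{kra}.) A torsion-free discrete subgroup of $\PSL$ is the
isomorphic image of a subgroup of $\SL$.
\item[(B)] (Fricke and Vogt, see \cite[Thm.~A and Sec.~2]{goldman}.) If $A,B\in\SL$ have no common
eigenvector, then $\Tr[A,B]\ne2$, and the pair $(A,B)$ is determined up to conjugacy by
$\Tr A$, $\Tr B$ and $\Tr AB$.
\end{itemize}
Using (A), we replace each Kleinian surface group $\rho$ with a lift to $\SL$, denoted by the same letter.
Since the original representation is faithful, {\em the image of the lift does not contain $-I$}.
The image of a non-trivial element is parabolic or hyperbolic (we allow a rotational part), so
{\em all traces are non-zero}.

For $\gamma\ne1$, let $\lambda(\gamma)$ be the eigenvalue of $\rho(\gamma)$ of largest modulus and let
$q(\gamma)=\lambda(\gamma)^{-2}$. Then
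$$\ell_\rho(\gamma)=2\log|\lambda(\gamma)|\qquad\text{and}\qquad
\Tr^2\rho(\gamma)=q(\gamma)+2+q(\gamma)^{-1}.$$
A subscript $i$ indicates that a quantity is computed for $\rho_i$.

We call $(\alpha,\beta)$ a {\em dual pair} if $\alpha$ and $\beta$ are represented by simple loops which
meet only at the base point and cross there. Up to isotopy, any two simple curves meeting once arise in this way.
A dual pair freely generates a free group. Each $\alpha^n\beta$ is obtained from $\beta$ by Dehn twists
about $\alpha$, so it is simple and non-separating. Since matrices with a common eigenvector generate a solvable group,
the images of two elements generating a non-abelian free group have no common eigenvector.

\subsection{A power series for twisted curves}
Let $(\alpha,\beta)$ be a dual pair with $\rho(\alpha)$ hyperbolic. Write $\lambda=\lambda(\alpha)$ and
$q=q(\alpha)$, so $|q|<1$, and choose a basis in which
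$$\rho(\alpha)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
\rho(\beta)=\begin{pmatrix}a&b\\c&d\end{pmatrix}.$$

\begin{lemma}\label{series}
The entries $a,b,c,d$ are non-zero. If $v=bc/a^2$, then there is a function
$$f(s)=\log a+vs+\Big(\frac{v}{a^2}-\frac{v^2}{2}\Big)s^2+\cdots,$$
holomorphic near $0$, such that $\lambda(\alpha^n\beta)=\lambda^ne^{f(q^n)}$ for all large $n$.
\end{lemma}

\begin{proof}
If an entry vanished, then $\rho(\alpha)$ and $\rho(\beta\alpha\beta^{-1})$ would share an eigenvector.
This is impossible, since $\alpha$ and $\beta\alpha\beta^{-1}$ generate a non-abelian free group.

The trace of $\rho(\alpha^n\beta)$ is $a\lambda^n+d\lambda^{-n}$. Setting $t=q^n/a^2$, we see that $a\lambda^nw$
is an eigenvalue of this matrix exactly when
$$w+\frac tw=1+(1+bc)t.$$
By the implicit function theorem, this equation has a holomorphic solution $w(t)$ near $t=0$ with $w(0)=1$.
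Substitution gives $w(t)=1+bc\,t+bc\,t^2+\cdots$, so
$$\log w(t)=bc\,t+\big(bc-\tfrac12(bc)^2\big)t^2+\cdots.$$
Let $f(s)=\log a+\log w(s/a^2)$. The eigenvalue $\lambda^ne^{f(q^n)}$ tends to infinity, so it is
eventually the larger one.
\end{proof}

\begin{lemma}\label{compare}
Let $F(s)=\sum F_ks^k$ and $G(s)=\sum G_ks^k$ be holomorphic near $0$, and let $0<|q|=|p|<1$.
If $\Re F(q^n)=\Re G(p^n)$ for all large $n$, then
$$\Re(F_kq^{kn})=\Re(G_kp^{kn})\qquad\text{for all $k\ge0$ and all $n\in\Z$.}$$
\end{lemma}

\begin{proof}
Assume the conclusion for all indices less than $k$, and let
$$y_n=|q|^{-kn}\Re(F_kq^{kn}-G_kp^{kn}).$$
The hypothesis then gives $y_n=O(|q|^n)$ as $n\to\infty$. By compactness of the torus, there are
integers $m_j\to\infty$ such that $(q/|q|)^{m_j}$ and $(p/|p|)^{m_j}$ both tend to $1$.
Hence $y_n=\lim_j y_{n+m_j}=0$ for every $n\in\Z$.
\end{proof}

\subsection{Assembly}
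We now compare the series for $\rho_1$ and $\rho_2$.

\begin{proof}[Proof of Proposition \ref{onW}]
If a non-separating simple curve has parabolic image under one representation, then it has length zero for both, and
$T_1=T_2=4$ on it.

Let $(\alpha,\beta)$ be any dual pair with $\rho_1(\alpha)$, and hence $\rho_2(\alpha)$, hyperbolic.
Since the lengths of $\alpha$ and of $\alpha^n\beta$ agree, Lemma \ref{series} gives $|q_1|=|q_2|$ and
$\Re f_1(q_1^n)=\Re f_2(q_2^n)$ for large $n$. By Lemma \ref{compare}, for all $n\in\Z$,
\begin{align}
\Re(v_1q_1^n)&=\Re(v_2q_2^n),\label{first}\\
\Re\Big(\Big(\frac{v_1}{a_1^2}-\frac{v_1^2}{2}\Big)q_1^{2n}\Big)&=
\Re\Big(\Big(\frac{v_2}{a_2^2}-\frac{v_2^2}{2}\Big)q_2^{2n}\Big).\label{second}
\end{align}
The common value $x_n$ in (\ref{first}) satisfies $x_{n+1}+|q_i|^2x_{n-1}=2\Re(q_i)x_n$ for $i=1,2$. Therefore,
\begin{equation}\label{multiplier}
\text{if some $x_n$ is non-zero, then $q_2=q_1$ or $q_2=\bar q_1$.}
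\end{equation}

\medskip\noindent
{\bf Case I: $q_1(\gamma)^2$ is real for every non-separating simple curve $\gamma$.}
For any dual pair as above and all large $n$, the number
$$e^{4f_1(q_1^n)}=q_1(\alpha)^{2n}/q_1(\alpha^n\beta)^2$$
is real. So the convergent sequence $\Im f_1(q_1^n)$ lies in $\frac\pi4\Z$, and is eventually constant.
Lemma \ref{compare}, applied to $-\sqrt{-1}\,f_1$ and a constant function, shows that $v_1q_1^n$ is real for all $n$.
Thus $v_1$ and $q_1$ are real and $x_0=v_1\ne0$, so $q_1=q_2$ by (\ref{multiplier}).
It follows that $T_1=T_2$ on all non-separating simple curves, and any choice of $\alpha$ will do.

\medskip\noindent
{\bf Case II: $q_1(\alpha)^2$ is not real for some non-separating simple curve $\alpha$.}
Then $\rho_1(\alpha)$ is hyperbolic. Since $q_1\notin\R$ and $v_1\ne0$, the numbers $x_0$ and $x_1$ cannot both vanish.
By (\ref{multiplier}), after possibly replacing $\rho_2$ with $\bar\rho_2$, we have $q_1=q_2$.

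Now let $\beta$ be any curve meeting $\alpha$ once. Since $q_1\notin\R$, equation (\ref{first}) for $n=0,1$ gives
$v_1=v_2$. Since $q_1^2\notin\R$ and $v_1\ne0$, equation (\ref{second}) for $n=0,1$ then gives $a_1^2=a_2^2$.
As $a_id_i=1+v_ia_i^2$, the quantity
$$T_i(\beta)=\frac{(a_i^2+a_id_i)^2}{a_i^2}$$
does not depend on $i$.

Finally, let $\delta$ be a non-separating simple curve disjoint from $\alpha$, with hyperbolic image.
Choose a simple curve $\beta$ meeting each of $\alpha$ and $\delta$ once, and regard $(\delta,\beta)$ as a dual pair.
Twisting about $\delta$ fixes $\alpha$, so each $\delta^n\beta$ meets $\alpha$ once and
$T_1(\delta^n\beta)=T_2(\delta^n\beta)$. By Lemma \ref{series},
$$q_i(\delta)=\lim_{n\to\infty}\frac{T_i(\delta^n\beta)}{T_i(\delta^{n+1}\beta)}.$$
So $q_1(\delta)=q_2(\delta)$, and hence $T_1(\delta)=T_2(\delta)$.
\end{proof}

\section{From squared traces to rigidity}\label{rigidity}

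In this section, we prove the following statement. Together with Proposition \ref{onW}, it gives Theorem \ref{main}.

\begin{prop}\label{determined}
If $\rho_1$ and $\rho_2$ are Kleinian surface groups and $T_1=T_2$ on $W(\alpha)$ for some
non-separating simple curve $\alpha$, then they are conjugate as representations into $\PSL$.
\end{prop}

We choose five loops in each handle, whose products with the loops in the next handle lie in $W(\alpha)$
(Lemma \ref{curves}). Their images span a hyperplane of matrices (Lemma \ref{hyperplane}), and the traces
of their products agree up to one sign for each pair of consecutive handles (Lemma \ref{signs}).
We then show that a negative sign would put $-I$ in the image of $\rho_1$.

\subsection{Five loops in a handle}
Obtain $S$ from a $4g$-gon in the usual way, so that
$$\pi_1(S)=\langle\alpha_1,\beta_1,\ldots,\alpha_g,\beta_g\mid[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\rangle,
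\qquad [x,y]=xyx^{-1}y^{-1}.$$
Since $\alpha$ is non-separating, we may arrange that $\alpha_1$ represents $\alpha$. Let
$$E_j=\{\alpha_j\beta_j,\ \ \alpha_j,\ \ \alpha_j\beta_j^{-1},\ \ \beta_j^{-1},\ \ \alpha_j^{-1}\beta_j^{-1}\}.$$
Let $\psi_j$ be the automorphism $\alpha_j\mapsto\alpha_j\beta_j$ and let $\phi_j$ be the automorphism
$\beta_j\mapsto\beta_j\alpha_j$, where all other generators are fixed. Both are induced by Dehn twists, and both fix
$[\alpha_j,\beta_j]$. They join the elements of $E_j$ in a single orbit:
\begin{equation}\label{orbit}
\alpha_j\beta_j\xleftarrow{\ \psi_j\ }\alpha_j\xleftarrow{\ \psi_j\ }\alpha_j\beta_j^{-1}
\xrightarrow{\ \phi_j\ }\beta_j^{-1}\xrightarrow{\ \phi_j\ }\alpha_j^{-1}\beta_j^{-1}.
\end{equation}

\begin{lemma}\label{curves}
The set $W(\alpha)$ contains each $E_j$, and each product $\gamma\delta$ with $\gamma\in E_j$,
$\delta\in E_{j+1}$ and $j<g$.
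\end{lemma}

\begin{proof}
The elements $\alpha_j$ and $\beta_j^{-1}\alpha_{j+1}$ are represented by a side and a diagonal of the polygon,
so they are simple. They are non-zero in homology, so they are non-separating.
By (\ref{orbit}), every word in the statement is the image of one of these under a product of Dehn twists.
Each such word contains the letter $\beta_1^{\pm1}$ at most once. The segment joining the two sides labelled $\beta_1$
closes up to a curve isotopic to $\alpha$, which crosses $\beta_1$ once and misses the other generators.
So each word has intersection number at most one with $\alpha$.
\end{proof}

Let $C_j=\rho_1([\alpha_j,\beta_j])$ and $N_j=I-C_j^{-1}$. By (B),
\begin{equation}\label{N}
\Tr N_j=\det N_j=2-\Tr C_j\ne0.
\end{equation}

\begin{lemma}\label{hyperplane}
If $Y$ is a $2\times2$ matrix and $\Tr(Y\rho_1(\gamma))=0$ for all $\gamma\in E_j$, then $Y$ is a
scalar multiple of $N_j$.
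\end{lemma}

\begin{proof}
The element $[\alpha_j,\beta_j]^{-1}\alpha_j=\beta_j\alpha_j\beta_j^{-1}$ is conjugate to $\alpha_j$.
By (\ref{orbit}), $[\alpha_j,\beta_j]^{-1}\gamma$ is conjugate to $\gamma$ for every $\gamma\in E_j$, so
$\Tr(N_j\rho_1(\gamma))=0$. The pairing $\Tr(XY)$ is non-degenerate on the four-dimensional space of matrices, so
it remains to find three linearly independent elements of $\rho_1(E_j)$.

Let $A=\rho_1(\alpha_j)$ and $B=\rho_1(\beta_j)$, and suppose that $xA+(yI+zA)B^{-1}=0$.
If $x\ne0$, then $B=-x^{-1}A^{-1}(yI+zA)$ commutes with $A$, which is false. So $x=0$, and then $y=z=0$
because $A$ is not scalar. Thus $A$, $B^{-1}$ and $AB^{-1}$ are independent.
\end{proof}

\subsection{The signs}
For $\gamma\in W(\alpha)$, let $\epsilon(\gamma)=\Tr\rho_2(\gamma)/\Tr\rho_1(\gamma)\in\{\pm1\}$.
We multiply the lift $\rho_2$ by a homomorphism $\pi_1(S)\to\{\pm1\}$ so that
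$\epsilon(\alpha_j)=\epsilon(\beta_j)=1$ for all $j$.

\begin{lemma}\label{signs}
We have $\epsilon=1$ on each $E_j$. For each $j<g$, the sign $\epsilon_j=\epsilon(\gamma\delta)$ does not depend on
the choice of $\gamma\in E_j$ and $\delta\in E_{j+1}$.
\end{lemma}

\begin{proof}
Suppose that $x$, $y$, $xy$ and $x^{-1}y$ all lie in $W(\alpha)$. The identity
$$\Tr\rho_i(xy)+\Tr\rho_i(x^{-1}y)=\Tr\rho_i(x)\,\Tr\rho_i(y)$$
holds for $i=1,2$, and its three terms are non-zero. Changing the sign of exactly one or exactly two terms would
destroy it. Hence
$$\epsilon(xy)=\epsilon(x^{-1}y)=\epsilon(x)\epsilon(y).$$
Let $\eta$ be the identity, or an element of $E_{j-1}$ or $E_{j+1}$. By Lemma \ref{curves}, we may apply this rule to
$(x,y)=(\alpha_j,\beta_j^{-1}\eta)$ and to $(x,y)=(\beta_j,\eta\alpha_j)$. Since $\epsilon$ is invariant under conjugation,
we obtain
$$\epsilon(\alpha_j\beta_j^{-1}\eta)=\epsilon(\alpha_j^{-1}\beta_j^{-1}\eta)=\epsilon(\beta_j^{-1}\eta)
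\qquad\text{and}\qquad
\epsilon(\alpha_j\beta_j\eta)=\epsilon(\alpha_j\beta_j^{-1}\eta)=\epsilon(\alpha_j\eta).$$
So $\epsilon(\gamma\eta)=\epsilon(\eta\gamma)$ does not depend on $\gamma\in E_j$. Taking $\eta=1$ gives the first claim,
and the other choices of $\eta$ give the second.
\end{proof}

\subsection{From one handle to the next}
We can now complete the proof.

\begin{proof}[Proof of Proposition \ref{determined}]
By Lemma \ref{signs} and (B), we may conjugate $\rho_2$ so that it agrees with $\rho_1$ on $\alpha_1$ and $\beta_1$.
Suppose that $j<g$ and that they agree on $\alpha_j$ and $\beta_j$. It suffices to show that they agree on $E_{j+1}$.

Let $\delta\in E_{j+1}$, $X=\rho_1(\delta)$ and $X'=\rho_2(\delta)$. By Lemma \ref{signs}, $\Tr X'=\Tr X$ and
$$\Tr\big((X'-\epsilon_jX)\rho_1(\gamma)\big)=0\qquad\text{for all }\gamma\in E_j.$$
So Lemma \ref{hyperplane} gives a number $t$, depending on $\delta$, such that
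\begin{equation}\label{key}
X'=\epsilon_jX+tN_j.
\end{equation}
If $\epsilon_j=1$, then taking traces and using (\ref{N}) gives $t=0$. Thus $X'=X$, as required.

Suppose that $\epsilon_j=-1$. Taking traces in (\ref{key}) gives $t\Tr N_j=2\Tr X$, so $t\ne0$.
The adjugate of $N_j$ is $I-C_j$, so taking determinants gives
$$1=1-t\Tr\big(X(I-C_j)\big)+t^2\det N_j.$$
By (\ref{N}), $\Tr(X(I-C_j))=t\Tr N_j=2\Tr X$. In other words,
$$\Tr\big((I+C_j)X\big)=0.$$
This holds for every $\delta\in E_{j+1}$, so Lemma \ref{hyperplane} gives $I+C_j=\kappa N_{j+1}$ for some $\kappa\in\CC$.
The trace and the determinant of $I+C_j$ both equal $2+\Tr C_j$, so (\ref{N}) gives $\kappa=\kappa^2$.
If $\kappa=0$, then $C_j=-I$. If $\kappa=1$, then $C_jC_{j+1}=-I$. Both are impossible, since $-I$ is not in the image of $\rho_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{onW}, the hypothesis of Proposition \ref{determined} holds for one of the pairs
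$(\rho_1,\rho_2)$ and $(\rho_1,\bar\rho_2)$. The two representations in that pair are therefore conjugate.
\end{proof}

\medskip\noindent
{\bf Remark:} In genus two, the relation $C_1C_2=-I$ excluded in the last step says precisely that a representation into $\PSL$ does
not lift to $\SL$. This fits with the examples of March\'e and Wolff \cite{MW}, which, as noted in \cite{BC}, do not lift.

\end{document}
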